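\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm i}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sm}{\mathrm{sm}}

\title{Smoothable cycles and elliptic log symplectic brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
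We study Poisson deformations of semi-toric log symplectic forms on the product of a projective space and a polydisc. We prove that the formal deformation attached to any set of smoothable edges can be chosen to converge. When these edges form a cycle through all the vertices, we show that the codimension two symplectic leaves of the deformed bracket are parametrized by a Tate curve. Both statements were conjectured by Matviichuk. We also give a counterexample to his conjecture that every elliptic log symplectic bracket on such a product comes from a cycle.
\end{abstract}

\section{Introduction}

This paper concerns the conjectures made by Matviichuk in \cite{M}. A holomorphic Poisson bivector $\Pi$ on a manifold of dimension $2N$ is \emph{log symplectic} if $\Pi^N$ vanishes along a reduced divisor. Following \cite{M}, we call it \emph{elliptic} if the space of its symplectic leaves of codimension two is an elliptic curve. The model examples are the generically nondegenerate Feigin--Odesskii brackets $q_{n,k}$ on $\PP^{n-1}$ (see \cite{FO}).

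The method proposed in \cite{M} for finding other examples is as follows. Let $X=\PP^{n-1}\times B$, where $B\subset\CC^m$ is a polydisc and $n-1+m$ is even. One starts with a log symplectic form $\om_0=\Pi_0^{-1}$ on $X$ which is \emph{semi-toric}, i.e., invariant under the infinitesimal action of $(\CC^*)^{n-1}\times\CC^m$. Its biresidues along the coordinate hyperplanes form a skew-symmetric matrix $b=(b_{ij})$. An edge $ij$ of the complete graph on $\{1,\ldots,n\}$ is \emph{smoothable} if $b_{ij}\neq0$ and
\[
\theta_{ijk}:=\frac{b_{jk}+b_{ki}}{b_{ij}}\in\ZZ_{\ge0}\qquad\text{for all }k\neq i,j .
\]
Each smoothable edge gives a first order deformation $\rho_{ij}$ of $\Pi_0$. By the work of Matviichuk, Pym and Schedler \cite{MPS1}, any linear combination of the $\rho_{ij}$ extends to a formal Poisson deformation.

It is conjectured in \cite[Section 2]{M} that this deformation can be chosen to converge. Conjecture B of \cite{M} states that the deformation attached to a cycle of $n$ smoothable edges is elliptic and that, conversely, all elliptic brackets on $X$ arise in this way. We prove the first two assertions and disprove the third.

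\begin{theorem*}
Let $n\ge3$, and let $X=\PP^{n-1}\times B$ be as above.
\begin{enumerate}
\item[(1)] Let $\Pi_0$ be semi-toric, and let $\Pi_1$ be a linear combination of the bivectors $\rho_{ij}$ attached to its smoothable edges. Then there is a holomorphic family of Poisson structures $\Pi(\ep)=\Pi_0+\ep\Pi_1+O(\ep^2)$ on $X$.
\item[(2)] Assume that the edges $(i,i+1)$, $i\in\ZZ/n$, are smoothable. Then, after rescaling $\Pi_0$, the $b_{ij}$ are coprime integers and $b_{i,i+1}>0$. Let $\Pi(\ep)$ be any holomorphic family of Poisson structures on $X$, parametrized by a disc, with
\[
\Pi(\ep)=\Pi_0+\ep\sum_i\mu_i\rho_{i,i+1}+O(\ep^2),\qquad \mu_i\neq0 .
\]
Then for every polydisc $B'\Subset B$ and all small $\ep\neq0$, the bracket $\Pi(\ep)$ on $\PP^{n-1}\times B'$ is log symplectic and elliptic. Its space of codimension two leaves is $\CC^*/q(\ep)^\ZZ$, where $q$ is holomorphic and vanishes at $\ep=0$ to order $\sum_i b_{i,i+1}$.
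\item[(3)] If $m\ge n+1$, then $X$ carries an elliptic log symplectic bracket which is not isomorphic to any member of any family as in $(2)$. It stays elliptic when $B$ is shrunk towards its center.
\end{enumerate}
\end{theorem*}

The three parts are Theorems \ref{conv-thm}, \ref{ell-thm} and \ref{counter-thm}. The restriction to small $\ep$ in (2) is needed already for $n=3$, where the divisor runs through a pencil of cubics with singular members. We do not decide whether the converse in Conjecture B holds for $m\le n$. In particular, the question from \cite{M} whether all elliptic brackets on $\PP^{n-1}$ itself are Feigin--Odesskii brackets remains open.

The evidence for (1) and (2) in \cite{M} consists of the case $m=0$ and of explicit examples on $\PP^3\times B$ and $\PP^4\times B$. For $m=0$ convergence follows from Artin approximation, and the cycles give the brackets $q_{n,k}$ (see also \cite{MPS2}). The matrices with a cycle of $n$ smoothable edges are classified in \cite{M}: there are three infinite series and two sporadic matrices. Our theorem gives elliptic brackets for all of them, and the proof does not use the classification. Related deformations of log-canonical brackets, for linearly independent sets of weights, were constructed by Lu and Matviichuk \cite{LM}.

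The difficulty in (2) comes from the edges which do not belong to the cycle. It was discovered in \cite{MPS1} that the corresponding singularities of the divisor can get smoothed at higher order in $\ep$. Each such smoothing creates a new period of the residue of the symplectic form, whereas the periods have to form a lattice. We show that every edge with $b_{ij}\ne0$ does get smoothed, and that the new loops are homologous to old ones.

In Section \ref{sec:conv} we prove convergence. Section \ref{sec:local} describes the deformed divisor near double and triple intersections of the coordinate hyperplanes. In Section \ref{sec:leaves} we pass from this local information to the space of leaves. Section \ref{sec:counter} contains the counterexample.

\paragraph{Notations:} We write $y_1,\ldots,y_n$ for the homogeneous coordinates on $\PP^{n-1}$ and $x$ for a point of the bounded polydisc $B$. We put $\dim X=2N$ and $H_i=\{y_i=0\}\subset X$. The symbols $H_i^\circ$, $H_{ij}^\circ$, $H_{ijk}^\circ$ denote the loci where exactly the indicated coordinates vanish. We write $\ii=\sqrt{-1}$.

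\section{Convergent deformations of semi-toric brackets}\label{sec:conv}

In this section we construct the deformation by a Kuranishi iteration in a Banach space of exponential series. The point is that all corrections can be taken tangent to the fibers of $X\to B$, so that no derivatives are lost.

\subsection{Smoothable edges}

Let $\xi_i=y_i\partial_{y_i}$, so that $\sum\xi_i=0$ on $\PP^{n-1}$. Let $\ft$ be the span of the $\xi_i$, and let $\fa=\ft\oplus\CC^m$, where $\CC^m$ consists of constant vector fields on $B$. A semi-toric log symplectic form is a nondegenerate element $\om_0\in\bigwedge^2\fa^*$. We have $b_{ij}=\om_0(\xi_i,\xi_j)$, and the residue of $\om_0$ along $H_i$ is $r_i:=\iota_{\xi_i}\om_0$. Let $\la\mapsto\la^\sharp$ be the isomorphism $\fa^*\to\fa$ given by $\om_0$, normalized by $r_i^\sharp=\xi_i$.

For $\la\in\fa^*$ put $w_k(\la)=\la(\xi_k)$. These numbers add up to zero. Let $e^\la=e^{\ell(x)}\prod y_k^{w_k(\la)}$, with $\ell$ linear, be the function whose logarithmic differential is $\la$. The Poisson differential $d_0=[\Pi_0,\cdot\,]$ is given by
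\begin{equation}\label{d0}
d_0(e^\la A)=\pm e^\la\,\la^\sharp\wedge A,\qquad A\in{\textstyle\bigwedge}\fa .
\end{equation}
If $b_{ij}\ne0$, we set
\[
\la_{ij}=\frac{r_j-r_i}{b_{ij}},\qquad \rho_{ij}=e^{\la_{ij}}\,\xi_i\wedge\xi_j .
\]
Then $w_i(\la_{ij})=w_j(\la_{ij})=-1$, and $w_k(\la_{ij})=\theta_{ijk}$ for the other $k$. Thus $\rho_{ij}$ is holomorphic on $X$ exactly when $ij$ is smoothable. We have $d_0\rho_{ij}=0$ and $[\rho_{ij},\rho_{ij}]=0$. Also,
\begin{equation}\label{pf}
\rho_{ij}\wedge\Pi_0^{N-1}\ \text{ is a nonzero constant multiple of }\ e^{\la_{ij}}\Pi_0^N .
\end{equation}

If $b_{ij}$ and $b_{jk}$ are nonzero, then
\begin{equation}\label{cyclic}
(1+\theta_{ijk})\,b_{ij}=b_{ij}+b_{jk}+b_{ki}=(1+\theta_{jki})\,b_{jk}.
\end{equation}
Hence for adjacent smoothable edges $ij$, $jk$ the ratio $b_{ij}/b_{jk}$ is positive and rational. It follows that each vertex lies on at most two smoothable edges (\cite{MPS1}, \cite[Section 3]{M}).

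\subsection{Resonant exponents}

Let $M\subset\fa^*$ be the monoid generated by the $\la_{ij}$ for smoothable $ij$. For $I\subset\{1,\ldots,n\}$ let $\fg^I$ be the span of those polyvectors $e^\la A$, with $\la\in M$ and $A\in\bigwedge\ft$, which have no pole along $H_i$ for $i\in I$. We write $\fg$ when $I=\{1,\ldots,n\}$. The space $\fg^I$ is closed under the Schouten bracket. It is also closed under $d_0$, because $\la^\sharp\in\ft$ for $\la\in M$.

We study this complex one exponent at a time, as in \cite{MPS2, LM}. The part $\fg^I_\la$ with exponent $\la$ is zero unless $w_i(\la)\ge-1$ for all $i\in I$, and in that case
\[
\fg^I_\la=e^\la\Big(\bigwedge_{j\in J}\xi_j\Big)\wedge{\textstyle\bigwedge}\ft,\qquad J=\{j\in I: w_j(\la)=-1\}.
\]
Only finitely many vectors $w(\la)$ occur in $\fg$.

Write $\la^\sharp=\sum v_k\xi_k$ with $\sum v_k=0$. We call an exponent $\la$ occurring in $\fg$ \emph{resonant} if $v_k=0$ for all $k\notin J$. In this case $d_0$ vanishes on $\fg_\la$. Let $\pr$ be the projection of $\fg$ to the sum of the resonant parts.

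\begin{lemma}\label{homotopy-lem}
There is an operator $\kappa$ of degree $-1$ on $\fg$, preserving the spaces $\fg_\la$ and bounded uniformly in $\la$, such that $d_0\kappa+\kappa d_0=1-\pr$.
\end{lemma}

\begin{proof}
On the resonant parts put $\kappa=0$. Otherwise choose $k\notin J$ with $v_k\neq0$, and define $\psi\in\ft^*$ by
\[
\psi(\xi_l)=\delta_{kl}-\frac{w_l(\la)+1}{n}.
\]
Then $\psi(\xi_j)=0$ for $j\in J$, so $\iota_\psi$ preserves $\fg_\la$. Since $\sum v_lw_l=\la(\la^\sharp)=0$ and $\sum v_l=0$, we have $\psi(\la^\sharp)=v_k$. By \eqref{d0} we can take $\kappa=\pm v_k^{-1}\iota_\psi$.

There are finitely many possibilities for $\psi$. The number $v_k$ lies in the group generated by the $1/b_{kl}$ for smoothable $kl$. These generators have rational ratios, so the group is discrete and $|v_k|$ is bounded below.
\end{proof}

\begin{lemma}\label{res-lem}
A resonant exponent with $|J|\le3$ is either $0$ or $\la_{ij}$ for a smoothable edge $ij$.
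\end{lemma}

\begin{proof}
Let $\la\ne0$. Then $|J|\ge2$. If $J=\{i,j\}$, then $\la$ is a multiple of $r_j-r_i$, and $w_i=-1$ gives $\la=\la_{ij}$. The other $w_k$ are nonnegative integers, so $ij$ is smoothable.

Suppose that $|J|=3$. Along a cycle of smoothable edges the $\la_{ij}$ satisfy a linear relation with positive rational coefficients. Subtracting multiples of these relations, we write $\la$ as a positive rational combination of the $\la_{ij}$ over a disjoint union of paths. At each end of a path $v\neq0$, so there is only one path, and its ends $i,k$ lie in $J$. At the vertices outside the path $w\ge0$. So the third element $j$ of $J$ is an inner vertex of the path.

Rescale $\om_0$ so that the biresidues of the edges of the path, oriented from $i$ to $k$, are positive. Since $v$ vanishes at the inner vertices other than $j$, we get
\[
\la=a(r_j-r_i)+a'(r_k-r_j),\qquad a,a'>0 .
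\]
The equality $w_i=w_j$ reads $b_{ij}+b_{jk}+b_{ki}=0$. Now $r_j-r_i$ is a positive combination of exponents of smoothable edges not containing $k$. Evaluating it on $\xi_k$ gives $b_{jk}+b_{ki}\ge0$, so $b_{ij}\le0$. In the same way, evaluating $r_k-r_j$ on $\xi_i$ gives $b_{jk}\le0$. Hence $w_j=-ab_{ij}-a'b_{jk}\ge0$, which contradicts $j\in J$.
\end{proof}

\subsection{Convergence}

\begin{theorem}\label{conv-thm}
Let $\ep=(\ep_{ij})$ be variables indexed by the smoothable edges. There is a family of Poisson structures on $X$, holomorphic in $\ep$ near $0$, of the form $\Pi_0+\sum\ep_{ij}\rho_{ij}+O(\ep^2)$.
\end{theorem}

\begin{proof}
We may assume that there is a smoothable edge. On series $\sum_{\la\in M}e^\la A_\la$ consider the submultiplicative norm $\sum|A_\la|\sup|e^\la|$, where the supremum is taken over $\{|y_1|=\ldots=|y_n|\}\times B$. Elements of the completion of $\fg$ are holomorphic polyvectors on $X$. The bracket of two elements of $\fg$ involves only derivatives along $\ft$, and the vectors $w(\la)$ are bounded. So the bracket is continuous, and so is $\kappa$. By the contraction principle, for small $\ep$ and small $\sigma\in\bigwedge^2\ft$ the equation
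\[
T=\sum\ep_{ij}\rho_{ij}+\sigma-\tfrac12\kappa[T,T]
\]
has a unique small solution $T(\ep,\sigma)$. It is holomorphic in $(\ep,\sigma)$, and its Taylor coefficients lie in $\fg$.

Next we choose $\sigma$. Expand $(\Pi_0+T)^{-1}$ in a geometric series, and let $\Omega(\ep,\sigma)$ be its constant term, i.e., the coefficient of $e^0$. Since $T$ has values in $\bigwedge^2\ft$, we have $\Omega-\om_0\in\bigwedge^2\langle r_1,\ldots,r_n\rangle$. As $\Omega(0,\sigma)=(\Pi_0+\sigma)^{-1}$, the derivative of $\Omega$ in $\sigma$ at the origin is an isomorphism onto this space. So there is a holomorphic function $\sigma(\ep)$, with $\sigma(0)=0$, such that
\begin{equation}\label{norm}
\Omega(\ep,\sigma(\ep))=\om_0 .
\end{equation}
We have $\sigma(\ep)=O(\ep^2)$, because $\la_{ij}\ne0$. Put $T=T(\ep,\sigma(\ep))$ and $\Pi=\Pi_0+T$.

It remains to show that the Taylor series of $K=\frac12[\Pi,\Pi]=d_0T+\frac12[T,T]$ vanishes. Lemma \ref{homotopy-lem} and the Jacobi identity give
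\[
K=\pr K+\kappa d_0K=\pr K-\kappa[T,K].
\]
Let $\fm$ be the ideal generated by the $\ep_{ij}$. Suppose that $K\equiv0\bmod\fm^s$, and let $K_s$ be the term of degree $s$. Then $K_s=\pr K_s$. Since $K_s$ is a trivector, Lemma \ref{res-lem} shows that it involves only the exponents $0$ and $\la_{ij}$.

As in \cite{MPS1}, we test these obstructions near one edge at a time. Fix a smoothable edge $ij$ and let $I=\{i,j\}$. By \eqref{d0}, the complex $\fg^I_\la$ is acyclic unless $\la$ is a combination of the $r_l$, $l\in J$. Together with $w_l=-1$ for $l\in J$ this forces $\la=0$ or $\la=\la_{ij}$. So every closed bivector in $\fg^I$ has the form
\begin{equation}\label{cocycle}
\sigma'+a\rho_{ij}+d_0Z,\qquad \sigma'\in{\textstyle\bigwedge^2}\ft,\quad a\in\CC,\quad Z\in\fg^I .
\end{equation}

We claim that formal flows of vector fields from $\fm\fg^I[[\ep]]$ bring $\Pi$ to the form $\Pi_0+f\rho_{ij}$ modulo $\fm^s$, with $f\in\fm$. Modulo $\fm^s$ the form $\Pi^{-1}$ is closed, so such flows change it by exact forms, and these have no constant term. Hence \eqref{norm} is preserved modulo $\fm^s$. The constant term of $(\Pi_0+f\rho_{ij})^{-1}$ is also $\om_0$. Now suppose that the claim holds modulo $\fm^k$, where $k<s$. The coefficients of the discrepancy in degree $k$ are closed, so they have the form \eqref{cocycle}. Comparing the constant terms of the inverses, we see that $\sigma'=0$. The other two terms are removed by a change of $f$ and a flow. This proves the claim.

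Since $\Pi_0+f\rho_{ij}$ is Poisson, it follows that $K_s$ is exact in $\fg^I$. But $d_0$ is zero on $\fg^I_0$ and on $\fg^I_{\la_{ij}}$, so these two components of $K_s$ vanish. As $ij$ was arbitrary, $K_s=0$.
\end{proof}

\section{Local structure of the deformed divisor}\label{sec:local}

Let $\Pi(\ep)$, with $\ep$ in a disc $\Delta$, be a holomorphic family of Poisson structures on $X$ such that $\Pi(0)=\Pi_0$ is semi-toric. Put $\om(\ep)=\Pi(\ep)^{-1}$. The section $\Pi(\ep)^N$ is given by a form $F(y,x,\ep)$ of degree $n$ in $y$, which we normalize to be $y_1\cdots y_n$ at $\ep=0$. Let $\cD\subset X\times\Delta$ be its zero locus, and let $D(\ep)$ be the fibers of $\cD$ over $\Delta$. We denote by $\alpha$ the residue of $\om(\ep)$. It is a closed $1$-form on the smooth locus of $D(\ep)$.

In this section we determine how the primitives of $\alpha$ near different hyperplanes $H_i$ are related. All statements concern germs along $\ep=0$. In other words, they hold near any given compact set for small $\ep$.

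We use Weinstein's splitting theorem \cite{W}: near a point where its rank is $2r$, a Poisson structure is the product of a symplectic structure of dimension $2r$ and a Poisson structure vanishing at the point. It shows that at a smooth point of $D(\ep)$ the corank of $\Pi(\ep)$ is $2$, that $\alpha\ne0$ there, and that $\ker\alpha$ is the tangent space to the leaf.

\subsection{Double intersections}

On the compact torus $\{|y_1|=\ldots=|y_n|\}\times\{x\}$ the form $\om(\ep)$ is cohomologous to a unique element of $\bigwedge^2\ft^*$. Let $b_{ij}(\ep)$ be the value of this element on $(\xi_i,\xi_j)$. These functions are holomorphic, and $b_{ij}(0)=b_{ij}$. If $\gamma$ is a loop in $H_i^\circ$ and $\gamma_\ep$ is a nearby loop in $D(\ep)$, then integration over a tube around $\gamma$ gives
\begin{equation}\label{period}
\int_{\gamma_\ep}\alpha=\int_\gamma\sum_j b_{ij}(\ep)\,d\log y_j .
\end{equation}

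\begin{lemma}\label{double-lem}
Let $p\in H_{ij}^\circ$.
\begin{enumerate}
\item[(a)] If $b_{ij}=0$, then near $p$ the divisor $D(\ep)$ consists of two smooth transversal branches, depending holomorphically on $\ep$.
\item[(b)] If $b_{ij}\ne0$, there are coordinates $(u,v,z)$ near $p$, depending on $\ep$, in which
\[
\om(\ep)=a(u,v,\ep)\,\frac{dv\wedge du}{uv-h(\ep)}+\om'(z).
\]
Here $a$ is a unit, $\om'$ is symplectic, and $H_i=\{v=0\}$, $H_j=\{u=0\}$ at $\ep=0$. If $h\not\equiv0$, then $\alpha=a\,du/u=b_{ij}(\ep)\,du/u+dg$ with $g$ holomorphic.
\item[(c)] If $b_{ij}\ne0$ and $h\not\equiv0$, then for all $k\ne i,j$ we have $\theta_{ijk}\in\ZZ$ and $b_{jk}(\ep)-b_{ik}(\ep)=\theta_{ijk}\,b_{ij}(\ep)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Morse lemma with parameters, $\cD$ has an equation $G=uv-h(z,\ep)$ with $h(z,0)=0$. Since $b_{ij}=0$, the form $r_i$ is the differential of a holomorphic function near $p$. Let $Z$ be the Hamiltonian field of this function for $\Pi(\ep)$. It preserves $\Pi(\ep)^N$, so $Z(G)=cG$ with $c$ holomorphic. At $\ep=0$ we have $Z=\pm\xi_i$. Hence $c$ is a unit, and $Z$ vanishes on $\{u=v=\ep=0\}$. On $\{u=v=0\}$ we get $Z(h)=ch$. If $h\not\equiv0$, the left side has higher order in $\ep$ than the right side. So $h\equiv0$.

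(b) The corank of $\Pi_0$ at $p$ is $2$. Apply the splitting theorem on $X\times\Delta$, where $\ep$ is a Casimir function, and then the Morse lemma. This gives the formula for $\om(\ep)$. On $uv=h$ we can write $a=\beta(\ep)+ua_1(u,\ep)+va_2(v,\ep)$. Then $\alpha=\beta\,du/u+a_1du-a_2dv$, and $\beta=b_{ij}(\ep)$ by \eqref{period}.

(c) By (b), near each point of $H_{ij}^\circ$ the form $\alpha$ has a primitive with values in $\CC/2\pi\ii\, b_{ij}(\ep)\ZZ$, unique up to a constant for fixed $\ep\ne0$. Continue it along the orbit of $p$ under the rotation of $y_k$. Its increment can be computed on a nearby orbit in $H_i^\circ$, or on one in $H_j^\circ$. By \eqref{period} we get $b_{jk}(\ep)-b_{ik}(\ep)\in b_{ij}(\ep)\ZZ$. The quotient is continuous in $\ep$, so it equals $\theta_{ijk}$.
\end{proof}

In case (b) we call the order of vanishing of $h$ the \emph{order} of the edge $ij$. Let $\mathcal J$ be the ideal generated by a local equation of $\cD$ and its derivatives along $X$. Near $p$ we have $\mathcal J=(u,v,h)$. So the order does not depend on the coordinates or on the point $p$ of the connected set $H_{ij}^\circ$.

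\medskip
\emph{Until the end of Section \ref{sec:leaves} we assume that $\Pi(\ep)$ is as in part $(2)$ of the Main Theorem.}
\medskip

By \eqref{pf}, the derivative $\partial_\ep F|_{\ep=0}$ is a combination, with nonzero coefficients, of the functions $e^{\la_{i,i+1}}y_1\cdots y_n$. Exactly one of them is nonzero on $H_{i,i+1}^\circ$. So each edge of the cycle has order $1$, and Lemma \ref{double-lem}(c) applies to it.

The resulting equations on $b(\ep)$ are linear with integer coefficients, and they determine $b(\ep)$ up to a factor. Indeed, by \eqref{cyclic} they fix the ratios of the $b_{i,i+1}(\ep)$. Then they fix the differences of consecutive rows, and the sum of all rows is zero. Multiplying $\Pi(\ep)$ by a unit of $\CC\{\ep\}$ changes neither the divisor nor the leaves. Thus we may assume that
\begin{equation}\label{integral}
b(\ep)=b,\qquad \text{the }b_{ij}\text{ are coprime integers},\qquad b_{i,i+1}>0 .
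\end{equation}

By a \emph{solution} we mean an invertible function $\Phi$ on an open subset of $\cD$ such that $d\log\Phi=\alpha$ on each $D(\ep)$. By \eqref{period} and \eqref{integral} there is a single-valued solution $\Phi_i$ near $H_i^\circ$. It is unique up to a unit of $\CC\{\ep\}$, and we fix it.

If $b_{ij}=0$, then on each of the two branches from Lemma \ref{double-lem}(a) the form $\alpha$ has a logarithmic pole with residue zero. So it is holomorphic, and $\Phi_i$, $\Phi_j$ extend to their branches. The corank of $\Pi(\ep)$ along the intersection of the branches is at least $4$, since corank $2$ would give $\alpha$ a pole, as in (b).

If $b_{ij}\ne0$ and $ij$ has finite order, then
\[
u^{b_{ij}}e^g=h^{b_{ij}}v^{-b_{ij}}e^g
\]
is a solution on the neck $\{uv=h\}$ for $\ep\ne0$. Hence the continuation of $\Phi_i$ through the neck is $q_{ij}\Phi_j$, where $q_{ij}(\ep)$ is $h^{b_{ij}}$ times a unit. The germ $q_{ij}$ is locally constant in $p\in H_{ij}^\circ$, so it is independent of $p$. We set
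\begin{equation}\label{q}
q=q_{12}\,q_{23}\cdots q_{n1}.
\end{equation}
This function vanishes at $\ep=0$ to order $\sum b_{i,i+1}$.

\subsection{Triple intersections}

The next statement controls the edges outside the cycle. Indices are read modulo $n$.

\begin{prop}\label{chord-prop}
Let $i<j<i+n$ and $b_{ij}>0$. Then $ij$ has finite order, and $q_{ij}=q_{i,i+1}\,q_{i+1,i+2}\cdots q_{j-1,j}$.
\end{prop}

The proof uses a normal form near a triple intersection. Deformations at such points are described in \cite{MPS1}; we include a proof of the case we need.

\begin{lemma}\label{triple-lem}
Assume that $b_{ik},b_{kj},b_{ij}>0$ and $\theta_{ikj},\theta_{kji}\in\ZZ_{\ge0}$. Let $p\in H_{ikj}^\circ$. For every $s$ there are $f,f'\in\ep\CC[\ep]$ and a holomorphic family of coordinate changes near $p$, equal to the identity at $\ep=0$, after which
\[
\Pi(\ep)\equiv\Pi':=\Pi_0+f\rho_{ik}+f'\rho_{kj}\mod\ep^s .
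\]
\end{lemma}

\begin{proof}
We use affine coordinates $(y_i,y_k,y_j,z)$. The bivector $f\rho_{ik}+f'\rho_{kj}$ is holomorphic near $p$. It has the form $W\wedge\partial_{y_k}$ with $W$ independent of $y_k$. So it is Poisson of rank at most two, and $\Pi'$ is Poisson. Each Taylor coefficient of $(\Pi')^{-1}-\om_0$ is a sum of closed forms of negative weight for $\xi_k$, hence it is exact. By \eqref{integral}, the forms $(\Pi')^{-1}$ and $\om(\ep)$ therefore have the same periods over small tori near $p$. Coordinate changes as in the statement do not affect these periods.

We argue by induction on $s$. Suppose that $\Pi(\ep)=\Pi'+\ep^sT+O(\ep^{s+1})$. Then $d_0T=0$. Let $ab$ be one of the edges $ik$, $kj$, $ij$. Evaluate $d_0T$ on $(dy_a,dy_b,d\phi)$ and restrict to the symplectic leaf $H_{ab}^\circ$. This expresses the derivative of $T(dy_a,dy_b)$ along the Hamiltonian field of $\phi$ as a multiple of $T(dy_a,dy_b)$, with a factor independent of $T$. Any local branch of $\rho_{ab}$ satisfies the same equations. Hence on $H_{ab}^\circ$ the function $T(dy_a,dy_b)$ is a constant multiple of $\rho_{ab}(dy_a,dy_b)$.

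For $ab=ij$ the latter function is unbounded near $p$, because $\theta_{ijk}<0$. So the constant is zero. For the other two edges we make the constants zero by adding multiples of $\ep^s$ to $f$ and $f'$.

Now $T\wedge\Pi_0^{N-1}$ vanishes on the three double intersections, so its coefficient lies in the Jacobian ideal of $y_iy_ky_j$. After a coordinate change of order $\ep^s$ we may assume that it is divisible by $y_iy_ky_j$. Then the coefficient $\eta$ of $\ep^s$ in $\om(\ep)-(\Pi')^{-1}$ is a closed form with simple poles, hence a logarithmic form. Its periods are zero. Since the logarithmic de Rham complex computes the cohomology of the complement \cite[3.1.8]{D}, we have $\eta=d\iota_Z\om_0$ for a logarithmic vector field $Z$ near $p$. The flow of $\ep^sZ$ removes $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chord-prop}]
We use induction on $j-i$, the case $j=i+1$ being clear. Let $k=i+1<j$. Since $\theta_{ikj}\ge0$, we have $b_{kj}\ge b_{ij}>0$. So the statement holds for $kj$, and we have to show that $ij$ has finite order and $q_{ij}=q_{ik}q_{kj}$.

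Put $S=b_{ik}+b_{kj}-b_{ij}>0$. By Lemma \ref{double-lem}(c) and \eqref{cyclic}, the numbers $1+\theta_{ikj}=S/b_{ik}$ and $1+\theta_{kji}=S/b_{kj}$ are positive integers. The sum of their inverses exceeds $1$, so one of them equals $1$. Let $l$ be the other one.

Apply Lemma \ref{triple-lem}. By \eqref{pf}, the divisor of $\Pi'$ has the equation
\[
G=t_1t_2t_3+f_1t_1+f_2t_2^{\,l}.
\]
Here $t_3=y_k$, $\{t_1,t_2\}=\{y_i,y_j\}$, and $f_1,f_2$ are $f,f'$ in some order, multiplied by units depending only on $z$. For this divisor the edges $t_2=t_3=0$ and $t_1=t_3=0$ have the same orders as $f_1$ and $f_2$. The ideal $\mathcal J$ modulo $\ep^s$ is the same for $\Pi(\ep)$ and $\Pi'$. So for large $s$ the orders of $f_1,f_2$ are the orders of the edges $ik$, $kj$ for $\Pi(\ep)$. In particular, they are finite and independent of $s$.

The ideal $\mathcal J$ of $G$ contains $t_2t_3+f_1$ and $f_2t_2^l$. Hence it contains $f_1^lf_2$, and so a power $\ep^{s_0}$ independent of $s$. Take $s>2s_0$.

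We now use Tougeron's implicit function theorem \cite[Ch.\ III, \S3]{T}. It says that an analytic equation $\Psi(t,Y)=0$ with $\Psi(t,0)\in I^2I'$, where $I$ is generated by the $\partial_Y\Psi(t,0)$ and $I'$ is a proper ideal, has a solution $Y(t)$ with components in $II'$. Apply it to the equation $(1+Y_0)\,G((t,z)+Y)=F$, with $I=\mathcal J$ and $I'=(\ep)$. We conclude that, after one more coordinate change which is the identity at $\ep=0$, the divisor $\cD$ itself is given by $G=0$ near $p$. Since $\ep^{s_0}\in\mathcal J$, the divisor $D(\ep)$ is smooth near $p$ for $\ep\neq0$. Thus $ij$ has finite order.

Fix $z$, a small $\delta>0$, and a much smaller $\ep\ne0$. After multiplying the $t_a$ by constants of modulus one, the equation becomes $t_1t_2t_3=|f_1|t_1+|f_2|t_2^l$. Let $R$ be the set of its real solutions with $0<t_a\le\delta$. It is a graph over the region
\[
t_1\le\delta,\qquad t_2\le\delta,\qquad |f_1|\,t_2^{-1}+|f_2|\,t_1^{-1}t_2^{\,l-1}\le\delta ,
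\]
which is compact and convex in the coordinates $\log t_1,\log t_2$. So $R$ is a disc in the smooth locus of $D(\ep)$.

The boundary of $R$ consists of the three arcs $t_a=\delta$. Since $t_1t_2t_3=O(\ep)$ on $R$, its three corners lie near $H_i^\circ$, $H_k^\circ$, $H_j^\circ$. Each arc stays away from the triple intersection and passes from one of these hyperplanes to another through the corresponding neck. A solution has no monodromy along $\partial R$. Therefore $q_{ik}q_{kj}=q_{ij}$.
\end{proof}

\section{Symplectic leaves of codimension two}\label{sec:leaves}

We have no description of $D(\ep)$ near intersections of four or more hyperplanes. We will not need one, because a general plane in $\PP^{n-1}$ avoids these intersections but meets every subvariety of codimension two.

We keep the normalization \eqref{integral}. Fix a polydisc $B'\Subset B$, and put
\[
Y=D(\ep)\cap(\PP^{n-1}\times B'),\qquad \Gamma=2\pi\ii\,\ZZ+\ZZ\log q(\ep),\qquad E=\CC/\Gamma\simeq\CC^*/q(\ep)^\ZZ,
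\]
where $q$ is given by \eqref{q}. Let $Y_x\subset\PP^{n-1}$ be the fiber of $Y$ over $x\in B'$.

\begin{theorem}\label{ell-thm}
For small $\ep\ne0$ the divisor $Y$ is reduced, and the union of the codimension two leaves of $\Pi(\ep)$ on $\PP^{n-1}\times B'$ is its smooth locus $Y^{\sm}$. There is a surjective holomorphic submersion $\varphi:Y^{\sm}\to E$, with $d\varphi=\alpha$, whose fibers are exactly these leaves.
\end{theorem}

\subsection{The map to the Tate curve}

Let $P\subset\PP^{n-1}$ be a plane on which the $H_i$ cut out $n$ lines in general position. Put $C_x=Y_x\cap P$.

\begin{lemma}\label{plane-lem}
There is a neighborhood $\cN$ of $P\times\overline{B'}$ such that the following holds for small $\ep\ne0$.
\begin{enumerate}
\item[(a)] The only singularities of $Y$ in $\cN$ are normal crossings of two branches, and $\Pi(\ep)$ has corank at least $4$ there. All local branches of $Y$ in $\cN$ are smooth over $B'$. The form $\alpha$ is holomorphic on them and has no zeros on their fibers over $B'$.
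\item[(b)] For $x\in B'$ the curve $C_x$ is reduced, irreducible and nodal, and the group of periods of $\alpha$ on $C_x^{\sm}$ is $\Gamma$. The same holds for all planes close to $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The compact set $P\times\overline{B'}$ contains no triple intersections of the $H_i$. Every edge with nonzero biresidue has finite order by Proposition \ref{chord-prop}. So the description of the singularities follows from Section \ref{sec:local}.

On the fibers of $H_i^\circ\to B$, and also at the crossings with $b_{ij}=0$, the form $\alpha$ at $\ep=0$ equals $\sum_kb_{ik}\,d\log y_k$. It has no zeros, and this persists for small $\ep$. On a neck, the directions of the coordinates $z$ from Lemma \ref{double-lem}(b) map onto the tangent space of $B$. So the neck is smooth over $B'$, and its fibers map submersively to the curve $uv=h$, on which $\alpha\neq0$. This proves (a).

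The curve $C_x$ is obtained from $n$ lines by smoothing the nodes with $b_{ij}\ne0$. These include all the nodes of the cycle, so $C_x$ is irreducible. By Proposition \ref{chord-prop}, the solutions $q_{12}\cdots q_{j-1,j}\Phi_j$, $j=1,\ldots,n$, agree on all the necks up to powers of $q$. Hence the periods lie in $\Gamma$. The loops in the lines have the periods $2\pi\ii\, b_{ij}$, which generate $2\pi\ii\,\ZZ$. A loop through the $n$ necks of the cycle has the period $\log q$ modulo $2\pi\ii\,\ZZ$.
\end{proof}

From now on such an $\ep$ is fixed. By Lemma \ref{plane-lem}(b), all the hypersurfaces $Y_x$ are reduced and irreducible. In particular, $Y$ is reduced.

\begin{lemma}\label{map-lem}
The locus of corank $2$ is $Y^{\sm}$, and there is a holomorphic map $\varphi:Y^{\sm}\to E$ with $d\varphi=\alpha$. It is meromorphic on $Y$, and its restriction $\varphi_x$ to $Y_x^{\sm}$ is rational.
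\end{lemma}

\begin{proof}
The nonempty fibers of an irreducible analytic subset of codimension two in $\PP^{n-1}\times B'$ have dimension at least $n-3$, so they meet $P$. Hence every component of $\mathrm{Sing}\,Y$ of codimension one in $Y$ is generically a crossing as in Lemma \ref{plane-lem}(a), and the corank is at least $4$ on all of it. By the splitting theorem, a singular point of corank $2$ would lie on such a component. So there are no such points.

By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, \S1.2]{GM}, the fundamental group of a general plane section of $Y_x^{\sm}$ maps onto that of $Y_x^{\sm}$. We can choose this plane close to $P$. So the group of periods of $\alpha$ on $Y_x^{\sm}$ is $\Gamma$.

Choose a holomorphic section of $Y\to B'$ near $H_1^\circ$. We define $\varphi$ by integrating $\alpha$ first along this section and then along a path in $Y_x^{\sm}$. The result is well defined modulo $\Gamma$ and is locally a primitive of $\alpha$. It is defined on the complement of a nowhere dense analytic subset of $Y^{\sm}$, so it extends to $Y^{\sm}$.

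As $\alpha$ is holomorphic on the branches of the crossings, $\varphi$ is holomorphic on the normalization of $Y$ outside a subset of codimension two. By Levi's extension theorem it is meromorphic. The same argument applies to $Y_x$.
\end{proof}

\subsection{Connectedness of the fibers}

\begin{lemma}\label{fiber-lem}
Let $B_1\subset B'$ be a polydisc. For all but finitely many $a\in E$, the part of $\varphi^{-1}(a)$ lying over $B_1$ is nonempty and connected.
\end{lemma}

\begin{proof}
Fix $x\in B_1$. First we treat $\varphi_x$. Choose a resolution $\widehat Y\to Y_x$, which is an isomorphism over $Y_x^{\sm}$ and on which $\varphi_x$ is a morphism. Let $\widehat Y\to C\to E$ be the Stein factorization.

Suppose that $C\to E$ is ramified at some point. Then $\alpha$ vanishes along the fiber of $\widehat Y$ over this point. This fiber is numerically equivalent to a general one, so it has a component whose image in $Y_x$ has dimension $n-3$. This image meets $P$, which contradicts Lemma \ref{plane-lem}(a). So $C\to E$ is unramified. Since the periods of $\alpha$ on $Y_x^{\sm}$ generate $\Gamma$, it is an isomorphism. Thus $\varphi_x^{-1}(a)$ is nonempty and irreducible for all but finitely many $a$. We also exclude the values of $\varphi$ on the branches at the nodes of $C_x$.

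Let $L$ be a connected component of the part of $\varphi^{-1}(a)$ over $B_1$. Since $\varphi$ is meromorphic, the closure $\overline L$ in $\PP^{n-1}\times B_1$ is an irreducible analytic set of dimension $n-3+m$. Its fibers over $B_1$ are proper subvarieties of the fibers of $Y$, so they have dimension at most $n-3$. By the proper mapping theorem $\overline L$ maps onto $B_1$. Its fiber over $x$ has dimension $n-3$, so it contains a point of $C_x$. By the choice of $a$ this point is not a node, so it belongs to $L\cap\varphi_x^{-1}(a)$. Hence every component $L$ contains the connected set $\varphi_x^{-1}(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ell-thm}]
The leaves in $Y^{\sm}$ are the connected components of the fibers of the submersion $\varphi$. It remains to show that all the fibers are nonempty and connected. For this we move them by the modular flow.

Choose a smooth hermitian metric on the anticanonical bundle of $X$, and let $V$ be the contraction of $\Pi=\Pi(\ep)$ with $\partial\log\|\Pi^N\|^2$. Locally $V$ is the sum of the holomorphic modular vector field $\iota_{d\log F}\Pi$ and a combination of holomorphic Hamiltonian fields with smooth coefficients. So $V$ is smooth on $X$. All these holomorphic fields preserve $\Pi$, and hence the ideals of its degeneracy loci. Therefore the flow of the real field $cV+\overline{cV}$, $c\in\CC$, preserves $Y^{\sm}$. Hamiltonian fields lie in $\ker\alpha$, and in splitting coordinates $\alpha(\iota_{d\log F}\Pi)=\pm1$. After choosing the sign of $V$, the time one flow $g_c$ thus satisfies $\varphi\circ g_c=\varphi+c$.

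Let $a\in E$, and let $B_1\Subset B'$ be a polydisc. For small $c$ the maps $g_{\pm c}$ are defined on $\PP^{n-1}\times B_1$ and take it into $\PP^{n-1}\times B'$. There are arbitrarily small $c$ such that Lemma \ref{fiber-lem} holds for $a+c$. Let $L$ be the part of $\varphi^{-1}(a+c)$ over $B_1$. Then $g_{-c}(L)$ is a nonempty connected subset of $\varphi^{-1}(a)$. It contains any two given points of $\varphi^{-1}(a)$, provided that they lie over $B_1$ and $c$ is small enough. Since $B_1$ is arbitrary, $\varphi^{-1}(a)$ is connected.
\end{proof}

\begin{remark}
The $j$-invariant of $E$ has a pole of order $\sum b_{i,i+1}$ at $\ep=0$. So for each cycle all elliptic curves with sufficiently large $j$-invariant occur.
\end{remark}

\section{An elliptic bracket which does not come from a cycle}\label{sec:counter}

Our example is a variant of the Atiyah--Hitchin form \cite{AH} and of its elliptic version, which appears on the elliptic zastava spaces of \cite{FMP}. We put it on the cone over a linear system on an elliptic curve, so that all leaves of codimension two come arbitrarily close to the vertex.

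Let $n\ge3$, $\Lambda=\ZZ+\ZZ\tau$ and $E=\CC/\Lambda$. Let $\vartheta$ be the odd theta function, so that
\[
\vartheta(z+1)=-\vartheta(z),\qquad \vartheta(z+\tau)=-e^{-\pi\ii\tau-2\pi\ii z}\,\vartheta(z).
\]
The functions
\begin{equation}\label{theta}
f(z)=c\prod_{i=1}^n\vartheta(z-z_i),\qquad \sum z_i=0,
\end{equation}
form the $n$-dimensional space $\Theta$ of sections of a line bundle of degree $n$ on $E$. Let $B\subset\Theta\times\CC$ be any polydisc centered at a point $(0,t_0)$ and such that $nt\notin\Lambda$ for all $(f,t)\in B$. Put $X=\PP(\Theta)\times B$, with points $([g],f,t)$.

If $f$ has simple zeros, then the values $y_i=g(z_i+t)$ are homogeneous coordinates on $\PP(\Theta)$, because $nt\notin\Lambda$. On this open set we define
\begin{equation}\label{example}
\om=\sum_{i=1}^n d\log y_i\wedge dz_i-n\,d\log c\wedge dt .
\end{equation}

\begin{prop}\label{example-prop}
Formula \eqref{example} defines an elliptic log symplectic structure on $X$.
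\end{prop}

\begin{proof}
Since $\sum dz_i=0$, the form is unchanged by rescaling $g$. Replace $z_i$ by $z_i+k_i+l_i\tau$, where $k_i,l_i$ are integers with $\sum k_i=\sum l_i=0$, and put $\beta=\sum l_iz_i$. Up to constants, $c$ is multiplied by $e^{2\pi\ii\beta}$ and $y_i$ by $e^{-2\pi\ii nl_i(z_i+t)}$. So $\om$ changes by $-2\pi\ii n(dt\wedge d\beta+d\beta\wedge dt)=0$. Thus $\om$ does not depend on the presentation \eqref{theta}. In the local coordinates $z_1,\ldots,z_{n-1},\log c,t$ on $B$ it is a semi-toric log symplectic form, and all its biresidues are zero.

Consider a general point of the divisor where $f$ has a double zero, say $z_1=z_2$. All $y_i$ are nonzero there. The form $\om$ is holomorphic and invariant on the double cover obtained by ordering $z_1,z_2$, so it is holomorphic on $X$. Write $g(z+t)\equiv g_0+g_1z$ modulo $(z-z_1)(z-z_2)$. Then $g_0,g_1,y_3,\ldots,y_n$ are homogeneous coordinates, and
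\[
dy_1\wedge dy_2\wedge dz_1\wedge dz_2=\pm\, dg_0\wedge dg_1\wedge d(z_1+z_2)\wedge d(z_1z_2).
\]
So $\om$ is nondegenerate at such a point. By Hartogs' theorem $\Pi=\om^{-1}$ extends to $X$. It is log symplectic, and its divisor $D$ is the locus where $f(z)$ and $g(z+t)$ have a common zero.

Let $\Sigma\subset D$ be the locus where $f(z)$ and $g(z+t)$ both vanish on some effective divisor of degree two on $E$. It contains $\{f=0\}$. The points at which $f$ has simple zeros and two of the $y_i$ vanish are dense in $\Sigma$. So the corank of $\Pi$ on $\Sigma$ is at least $4$.

On $D\setminus\Sigma$ the common zero $\varphi\in E$ is unique, and it is a simple zero of one of the two functions. Hence $D$ is smooth there and $\varphi$ is holomorphic. So $D\setminus\Sigma$ is the union of the codimension two leaves. By \eqref{example} the residue of $\om$ is $d\varphi$.

The fiber $\varphi^{-1}(a)$ is the complement of a proper analytic subset in $\{f(a)=g(a+t)=0\}$. The latter is a $\PP^{n-2}$-bundle over the intersection of $B$ with a hyperplane through its center. Thus all fibers of $\varphi$ are nonempty and connected, and the space of leaves is $E$.
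\end{proof}

\begin{theorem}\label{counter-thm}
Neither the bracket of Proposition \ref{example-prop}, nor its product with a standard symplectic polydisc, is isomorphic to a member of a family as in part $(2)$ of the Main Theorem.
\end{theorem}

\begin{proof}
Suppose that one of them is isomorphic to $\Pi(\ep_1)$ for such a family, where $\ep_1\in\Delta$ is arbitrary. The isomorphism preserves the fibers $\PP^{n-1}$, as these are the maximal compact connected subvarieties. So over a neighborhood of some $x_1\in B$, and in suitable coordinates, $\Pi(\ep_1)$ is semi-toric with zero biresidues.

Choose a general plane $P$. The curve $F(\cdot,x_1,\ep_1)|_P=0$ consists of $n$ lines in general position. Apply Lemma \ref{double-lem}(a) with $\ep_1$ in the role of the origin. It shows that for $(x,\ep)$ near $(x_1,\ep_1)$ the curve $F(\cdot,x,\ep)|_P=0$ still has $n(n-1)/2$ singular points. A reduced plane curve of degree $n$ with so many singular points is a union of lines.

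The set of $(x,\ep)$ for which $F|_P$ is a product of linear forms is analytic. Since it contains an open set, it is all of $B\times\Delta$. This contradicts Lemma \ref{plane-lem}(b).
\end{proof}

The products in Theorem \ref{counter-thm} are again elliptic, and they cover all $m\ge n+1$ with $n-1+m$ even. This completes the proof of the Main Theorem.

\begin{thebibliography}{MPS2}

\bibitem[AH]{AH} M.~Atiyah, N.~Hitchin, \emph{The geometry and dynamics of magnetic monopoles}, Princeton University Press, 1988.

\bibitem[D]{D} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[FO]{FO} B.~Feigin, A.~Odesskii, \emph{Vector bundles on an elliptic curve and Sklyanin algebras}, in: Topics in quantum groups and finite-type invariants, Amer. Math. Soc., 1998, 65--84.

\bibitem[FMP]{FMP} M.~Finkelberg, M.~Matviichuk, A.~Polishchuk, \emph{Elliptic zastava}, J. Algebraic Geom. 32 (2023).

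\bibitem[GM]{GM} M.~Goresky, R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[LM]{LM} J.-H.~Lu, M.~Matviichuk, \emph{Deformations of $\mathbb T$-log-symplectic log-canonical Poisson structures and symmetric Poisson CGL extensions}, arXiv:2503.05644.

\bibitem[M]{M} M.~Matviichuk, \emph{Elliptic log symplectic brackets on projective bundles}, arXiv:2310.05284.

\bibitem[MPS1]{MPS1} M.~Matviichuk, B.~Pym, T.~Schedler, \emph{A local Torelli theorem for log symplectic manifolds}, arXiv:2010.08692.

\bibitem[MPS2]{MPS2} M.~Matviichuk, B.~Pym, T.~Schedler, \emph{Creating quantum projective spaces by deforming $q$-symmetric algebras}, arXiv:2411.10425.

\bibitem[T]{T} J.-C.~Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\bibitem[W]{W} A.~Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. 18 (1983), 523--557.

\end{thebibliography}

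\end{document}
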